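\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\poly}{Poly}
\DeclareMathOperator{\im}{Im}

\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Discontinuity of straightening maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inou proved that the straightening map of a family of renormalizable
polynomials of degree $d\ge3$ is discontinuous near every Misiurewicz
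parameter, unless the family is of disjoint type. We give a short proof.
We perturb a single parabolic polynomial so that one critical point is
captured by an attracting cycle and a second one lands in the Julia set.
Straightening preserves the attracting multiplier, and hence the Lavaurs
phase. Continuity would then make a conjugacy holomorphic along the Julia
set, which the Green function rules out.
\end{abstract}

\maketitle

\section{Introduction}

Let $\poly(d)$ be the space of monic centered polynomials of degree $d$,
and let $\cC(d)$ be the compact subset where the Julia set is connected.
Douady and Hubbard \cite{DH2} explained the small copies of the Mandelbrot
set $\cC(2)$ by \emph{straightening}: a polynomial-like restriction of an
iterate is replaced by a polynomial hybrid equivalent to it. Inou and Kiwi
\cite{IK} extended this construction to all degrees. To a post-critically
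finite rational lamination $\lambda_0$ they attach a set
$\cR(\lambda_0)\subset\cC(d)$ of renormalizable polynomials, a mapping
schema $T=T(\lambda_0)$, and a straightening map
\[
 \chi:\cR(\lambda_0)\to\cC(T)
\]
into the connectedness locus of polynomials over $T$. The definitions are
recalled in Section~\ref{sec-comb}. We always exclude the trivial
lamination, for which every polynomial is its own renormalization.

A polynomial is \emph{Misiurewicz} if each of its critical points is
strictly preperiodic. Our purpose is to give a new proof of the following
theorem of Inou \cite{In1}.

\begin{mthm}
Let $d\ge3$, and let $\lambda_0$ be a post-critically finite $d$-invariant
rational lamination with a non-trivial Fatou critical relation and with
$\cR(\lambda_0)\neq\emptyset$. Then $\cR(\lambda_0)$ contains Misiurewicz
polynomials, and every neighborhood of each of them contains a point of
discontinuity of $\chi$.
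\end{mthm}

Without such a critical relation, $\lambda_0$ is of \emph{disjoint type}.
The renormalizations are then quadratic-like, and $\chi$ is continuous by
\cite{DH2}.

The source of the discontinuity was found by Douady and Hubbard
\cite[Chapter~III]{DH2}. They constructed a cubic-like example from the
implosion of a parabolic point that attracts two critical points. In
unpublished work described in \cite{In1}, Epstein proved discontinuity on
the boundary of the main hyperbolic component by means of \'Ecalle--Voronin
invariants. Anti-holomorphic analogues are due to Inou and Mukherjee
\cite{IM}.

The proof in \cite{In1} uses a double sequence of perturbations to show
that a continuous straightening map preserves the moduli of repelling
multipliers. The rigidity theorem of Sullivan, Prado, Przytycki and
Urba\'nski turns this into an analytic conjugacy, and the extension theorem
of \cite{In2} gives a contradiction between degrees. The perturbations are
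built from combinatorial tuning, compactness and injectivity theorems for
straightening maps, transversality, and the universality of the Mandelbrot
set.

We keep the plan of Epstein and Inou, namely that continuity forces an
analytic conjugacy which cannot exist. Our proof has three steps.

First, we perturb one parabolic map so that the parabolic point becomes
attracting, while a second critical point lands on a prescribed repelling
point. (Epstein's perturbations also have an attracting cycle, but they are
hyperbolic.) The attracting multiplier determines the Lavaurs phase, and
straightening preserves it. If $\chi$ were continuous, a conjugacy would
therefore be a translation in repelling Fatou coordinates on a piece of the
Julia set (Section~\ref{sec-phase}).

Second, we exclude this by a short argument with the Green function
(Theorem~\ref{thm-rigid}). It replaces both the rigidity theorem and the
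extension theorem. Far more general results of this kind are in
\cite{In2,DFG,JX}; we do not use them.

Third, we give a criterion for a polynomial near a Misiurewicz one to be
renormalizable (Proposition~\ref{prop-crit}). The perturbations can then be
found directly in $\poly(d)$, by Rouch\'e's theorem, the $\lambda$-lemma and
a count of dimensions (Section~\ref{sec-mis}).

Besides standard facts on polynomial dynamics and laminations, we quote
four results, all of which are also used in \cite{In1}. They are the
compactness of hybrid conjugacies, Lavaurs' theorem, Kiwi's continuity
theorem for critical portraits, and a tuning theorem from \cite{IK}. The
idea of moving a Misiurewicz map by Kiwi's theorem is taken from
\cite{In1}. The tuning theorem serves only to show that $\cR(\lambda_0)$
contains a Misiurewicz map.

\section{Polynomial-like mappings}

A \emph{polynomial-like mapping} is a proper holomorphic map $G:U'\to U$ of
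degree at least two between topological disks $U'\Subset U$. We write
$K(G)$ for the set of points that never leave $U'$, and
$J(G)=\partial K(G)$. Conjugacies are defined near the filled Julia sets. A
quasiconformal conjugacy is \emph{hybrid} if its $\bar\partial$-derivative
vanishes almost everywhere on $K(G)$. Analytic families are meant as in
\cite{DH2}, and $\Delta$ is the unit disk.

\begin{thm}[{\cite[Chapter~II, \S7]{DH2}}]\label{thm-DH}
Let $G_k\to G$ in an analytic family of polynomial-like mappings, with each
$K(G_k)$ connected. Let $\psi_k$ be a hybrid conjugacy from $G_k$ to a monic
centered polynomial $Q_k$. After changing $\psi_k$ outside $K(G_k)$ and
passing to a subsequence, $Q_k$ converges to a polynomial $Q$, and $\psi_k$
converges uniformly near $K(G)$ to a quasiconformal conjugacy from $G$ to
$Q$.
\end{thm}

In \cite{DH2} this is stated for the conjugacies given by the straightening
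construction. Any other $\psi_k$ differs from these on $K(G_k)$ by a
rotation, by the uniqueness of straightening.

\begin{lem}\label{lem-finite}
If $J(G)$ is connected and locally connected, then the quasiconformal
conjugacies from $G$ to a given polynomial $Q$ have only finitely many
restrictions to $J(G)$.
\end{lem}

\begin{proof}
Two of them differ by a self-conjugacy of $Q$. This induces an
orientation-preserving homeomorphism of the circle of external angles that
commutes with multiplication by $\deg Q$. So it acts on angles as one of
$\deg Q-1$ rotations.
\end{proof}

The next theorem will supply the final contradiction.

\begin{thm}\label{thm-rigid}
Let $F$ and $Q$ be polynomials of degree at least two. Assume that $F$ has
no superattracting fixed point in $\C$, and that $J(Q)$ is connected and
locally connected. Let $h:J(Q)\to\C$ be continuous and non-constant, with
$h\circ Q=F\circ h$. If $h$ agrees with a holomorphic function $H$ on a
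nonempty open subset of $J(Q)$, then $\deg F=\deg Q$.
\end{thm}

\begin{proof}
Put $D=\deg F$ and $e=\deg Q$, and let $\phi$ be a B\"ottcher coordinate of
$Q$. The map $\pi(s)=\phi^{-1}(\exp(-2\pi is))$ on the upper half-plane
extends continuously to $\R$. On $\R$ the function $b=h\circ\pi$ satisfies
$b(s+1)=b(s)$ and $b(es)=F(b(s))$.

By assumption, $H\circ\pi$ is holomorphic on a half-disk $B$ centered at some
$s_0\in\R$, with boundary values $b$ on the diameter. Let
$j_n=\lfloor e^ns_0\rfloor$. The function
\[
 s\longmapsto F^n\circ H\circ\pi\bigl(e^{-n}(s+j_n)\bigr)
\]
is holomorphic on $e^nB-j_n$ and also has boundary values $b$. These
half-disks exhaust the half-plane. By Schwarz reflection, a holomorphic
function is determined by its continuous boundary values on an interval. So
the functions above glue to a holomorphic function $\eta$ on the half-plane,
and
\[
 \eta(s+1)=\eta(s),\qquad \eta(es)=F(\eta(s)).
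\]

Let $u$ be the composition of $\eta$ with the Green function of $F$. Then
$u(es)=Du(s)$, and therefore
\[
 u(s+e^{-n})=D^{-n}u(e^ns+1)=u(s)\qquad(n\ge0).
\]
Hence $u$ is a function of $y=\im s$ alone.

If $u\equiv0$, then $\eta$ is bounded, so $\eta(s)=\xi(\exp(2\pi is))$ with
$\xi$ holomorphic and non-constant on $\Delta$. The identity
$\xi(z^e)=F(\xi(z))$ shows that $\xi(0)$ is a fixed point of $F$ of local
degree $e$, which was excluded.

So $u\not\equiv0$. Where $u$ is positive it is harmonic, hence affine in
$y$. If it vanished at some $y>0$, it would vanish at all $e^ny$, $n\in\Z$,
and then also between these points. Thus $u$ is positive and affine on
$(0,\infty)$, and $u(ey)=Du(y)$ gives $D=e$.
\end{proof}

\section{Parabolic implosion}

We call a fixed point $p$ of $F$ \emph{simple parabolic} if $F'(p)=1$ and
$F''(p)\ne0$. The following is Lavaurs' theorem, with the phase expressed
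through the multiplier; see \cite{La}, \cite{Do},
\cite[\S4 and Appendix]{Sh1} and \cite{Sh2}.

\begin{thm}\label{thm-Lavaurs}
Let $p$ be a simple parabolic fixed point of a polynomial $F$. There are
holomorphic functions $\Phi$ on the basin of $p$ and $\Psi$ on $\C$,
satisfying $\Phi\circ F=\Phi+1$ and $\Psi(w+1)=F(\Psi(w))$, with the
following properties.
\begin{enumerate}
\item $\Phi$ maps an attracting petal conformally onto a right half-plane,
and $\Psi$ maps a left half-plane $\LL$ conformally onto a repelling petal.
The petals can be taken in any given neighborhood of $p$. These functions
and petals vary continuously with $F$ as long as the parabolic point
persists.
\item Let $F_k\to F$, where $k\to\infty$ through a set of integers. Suppose
that $F_k$ has a fixed point $p_k\to p$ with multiplier
$\exp(2\pi i/(k-\tau_k))$, where $\tau_k\to\tau\in\C$. If $y_k$ tends to a
point $y$ of the basin, then
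\[
 F_k^k(y_k)\to\Psi(\Phi(y)+\tau).
\]
The intermediate points $F_k^j(y_k)$, $0\le j\le k$, accumulate only at $p$,
on the orbit of $y$, and at the points $\Psi(\Phi(y)+\tau-j)$, $j\ge0$.
\end{enumerate}
\end{thm}

The normalization used here is $\Phi(\Psi(w))-w\to0$ as $\im w\to+\infty$.
Note that $p_k$ is attracting exactly when $\im\tau_k>0$.

\section{Straightening and Lavaurs phases}\label{sec-phase}

Let $(F_\mu)_{\mu\in\Delta}$ be a holomorphic family of polynomials with
restrictions $G_\mu$ that form an analytic family of polynomial-like
mappings. Let $y_\mu$ be a point depending holomorphically on $\mu$. We
consider three conditions.
\begin{itemize}
\item[(P1)] $\deg G_0<\deg F_0$, the map $F_0$ has no superattracting fixed
point in $\C$, and $J(G_0)$ is connected and locally connected.
\item[(P2)] $G_0$ has a simple parabolic fixed point $p$, which splits into
two fixed points for small $\mu\ne0$.
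\item[(P3)] The petals of Theorem~\ref{thm-Lavaurs} lie in the domain of
$G_0$, the attracting petal contains $y_0$, and $J(G_0)$ meets the open set
\[
 O=\{\Psi(w);\ w\in\LL,\ \im w>\im\Phi(y_0)\}.
\]
\end{itemize}
Let $\cZ$ be the set of $\mu$ such that $G_\mu$ has an attracting fixed
point and some iterate of $G_\mu$ sends $y_\mu$ to a repelling periodic
point.

\begin{thm}\label{thm-phase}
Assume {\rm(P1)--(P3)}. For each $\mu\in\cZ$, assume that $K(G_\mu)$ is
connected, and let $\psi_\mu$ be a hybrid conjugacy from $G_\mu$ to a monic
centered polynomial $Q_\mu$. Then the pairs $(Q_\mu,\psi_\mu(y_\mu))$ have
infinitely many accumulation points as $\mu\to0$ in $\cZ$.
\end{thm}

\begin{proof}
Let $\beta=\Psi(w)\in O$, with $w\in\LL$, be a repelling periodic point of
$G_0$. Let $\beta_\mu$ be its continuation, and put $\tau=w-\Phi(y_0)$, so
that $\im\tau>0$.

Take a branch through $(0,p)$ of the curve $\{(\mu,z);\ F_\mu(z)=z\}$. By
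(P2) the multiplier is non-constant on it, so it equals
$\exp(2\pi i\zeta^q)$ for some local parameter $\zeta$ and some $q\ge1$.
For large $k$ and for $\tau'$ near $\tau$, the point $\zeta=(k-\tau')^{-1/q}$
gives a parameter $\mu=\mu(k,\tau')$, holomorphic in $\tau'$. By
Theorem~\ref{thm-Lavaurs},
\[
 F_\mu^k(y_\mu)-\beta_\mu\longrightarrow\Psi(\Phi(y_0)+\tau')-\beta
\]
uniformly in $\tau'$. The limit has an isolated zero at $\tau$. By Hurwitz's
theorem there are $\tau_k\to\tau$ such that $\mu_k=\mu(k,\tau_k)$ satisfies
\begin{equation}\label{eq-hit}
 G_{\mu_k}^k(y_{\mu_k})=\beta_{\mu_k}.
\end{equation}
We may write $G$ in place of $F$ here because, by (P3) and
Theorem~\ref{thm-Lavaurs}(ii), the intermediate points stay in the domain of
$G_{\mu_k}$. The fixed point $p_k$ on our branch has multiplier
$\exp(2\pi i/(k-\tau_k))$ and is attracting. So $\mu_k\in\cZ$.

By Theorem~\ref{thm-DH} we may assume that $Q_{\mu_k}\to Q$ and
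$\psi_{\mu_k}\to\varphi$, where $\varphi$ conjugates $G_0$ to $Q$. Hybrid
conjugacies are conformal inside the filled Julia set, so
$\psi_{\mu_k}(p_k)$ has the same multiplier as $p_k$. Its limit $\varphi(p)$
has multiplier $1$ and a single attracting petal, and its basin contains
$\varphi(y_0)$. Let $\Phi_Q$ and $\Psi_Q$ be given by
Theorem~\ref{thm-Lavaurs} for $Q$ at $\varphi(p)$. We apply $\psi_{\mu_k}$ to
\eqref{eq-hit} and pass to the limit. The phase is again $\tau$, so
\begin{equation}\label{eq-key}
 \varphi(\beta)=\Psi_Q\bigl(\Psi^{-1}(\beta)+\Phi_Q(\varphi(y_0))-\Phi(y_0)\bigr),
\end{equation}
where $\Psi^{-1}$ takes values in $\LL$.

Suppose the theorem is false. Then, as $\beta$ varies, the pair
$(Q,\varphi(y_0))$ takes only finitely many values. By
Lemma~\ref{lem-finite}, so does $\varphi|_{J(G_0)}$. The points $\beta$ are
dense in $O\cap J(G_0)$, and a finite union of nowhere dense sets is nowhere
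dense. Hence one choice of these data occurs for a set of $\beta$ that is
dense in a nonempty open subset of $J(G_0)$. On that subset, \eqref{eq-key}
shows that $\varphi$ agrees with a non-constant holomorphic function.
Inverting near a non-critical point, we see that $h=\varphi^{-1}|_{J(Q)}$
satisfies the hypotheses of Theorem~\ref{thm-rigid} with $F=F_0$. Thus
$\deg F_0=\deg Q=\deg G_0$, contrary to (P1).
\end{proof}

\section{Combinatorics of renormalizable polynomials}\label{sec-comb}

To apply Theorem~\ref{thm-phase} to $\chi$, we must be able to tell that a
perturbed polynomial lies in $\cR(\lambda_0)$. This section provides a test.

\subsection{Rational laminations and renormalizations}

Let $m(\theta)=d\theta$ on $\R/\Z$. For $f\in\cC(d)$, let $R_f(\theta)$ be
the external ray of angle $\theta$, and let $\gamma_f(\theta)$ be its
landing point when it has one. We say that $f$ \emph{realizes} a set of
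rational angles if their rays land at one point. The resulting equivalence
relation $\lambda_f$ on $\Q/\Z$ is the \emph{rational lamination} of $f$. It
is closed in $(\Q/\Z)^2$ \cite{Ki1}.

Our lamination $\lambda_0$ is that of a post-critically finite polynomial
$f_*$, and a \emph{class} always means a $\lambda_0$-class. A \emph{gap} is
the closure of an infinite maximal set of irrational angles that no class
separates. A \emph{hole} of a closed subset of $\R/\Z$ is a component of its
complement. We use the following standard facts; see \cite{Ki1} and
\cite[\S3]{IK}.
\begin{itemize}
\item Gaps are Cantor sets, and they correspond to the bounded Fatou
components of $f_*$. The two ends of a hole of a gap are equivalent and form
an \emph{edge}. The edges land at the cut points of $K(f_*)$ on the boundary
of the component. Collapsing the edges turns the gap into a circle.
\item The map $m$ sends a gap $L$ onto a gap and induces a covering of
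circles, of degree $\delta(L)$. Every gap is eventually periodic. On the
circle of a periodic gap, the return map is conjugate to multiplication by
an integer at least two.
\item The map $m$ sends a class $A$ onto a class, $\delta(A)$-to-one. A gap
or class is \emph{critical} if $\delta>1$. The sum of $\delta-1$ over all
critical gaps and classes is $d-1$.
\end{itemize}
We note two consequences. First, an irrational angle in $m(L)$ has exactly
$\delta(L)$ preimages in $L$. Taking limits, every angle in $m(L)$ has at
least $\delta(L)$. Second, a hole of a gap shorter than $1/d$ is mapped onto
a hole $d$ times as long, and the periodic gaps have only finitely many
longer holes. So there is a finite set $\cE$ of periodic classes into which
every critical class, and every class containing an edge, is eventually
mapped.

\begin{defn}[Mapping schema]
Let $|T|$ be the set of critical gaps. For $v\in|T|$, let
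$\sigma(v)=m^{\ell_v}(v)$ be the first critical gap after $v$ on its orbit.
Put $T=(|T|,\sigma,\delta)$. We say that $\lambda_0$ has a
\emph{non-trivial Fatou critical relation} if $\sigma(v)\ne v$ or
$\delta(v)\ge3$ for some $v\in|T|$.
\end{defn}

A \emph{polynomial-like mapping over $T$} is a collection
$g=(g_v:U_v'\to U_{\sigma(v)})$ of proper holomorphic maps of degrees
$\delta(v)$, with disks $U_v'\Subset U_v$. It acts on the disjoint union of
these disks. The fibers $K(g,v)$ of its filled Julia set $K(g)$ are all
connected exactly when $K(g)$ contains every critical point. Collections of
monic centered polynomials of degrees $\delta(v)$ form the space $\poly(T)$,
and those with connected fibers form a compact subset $\cC(T)$.

\begin{defn}[Renormalization and straightening]
Let $f\in\cC(d)$ realize every class. Each pair of equivalent rays divides
the plane into two closed sectors. For a gap $L$, let $K_f(L)$ be the
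intersection of $K(f)$ with all the sectors on the side of $L$. We say
$f\in\cR(\lambda_0)$ if there is a polynomial-like mapping
$g=(f^{\ell_v}:U_v'\to U_{\sigma(v)})$ over $T$ with connected fibers
$K(g,v)=K_f(v)$. We call $g$ a \emph{renormalization} of $f$. Then
$\chi(f)\in\cC(T)$ is a map hybrid equivalent to $g$.
\end{defn}

There are finitely many such maps, and \cite{IK} selects one by an external
marking. The choice plays no role below.

\subsection{Stability of external rays}

Fix a Misiurewicz polynomial $f_0\in\cR(\lambda_0)$ and write
$\gamma_0=\gamma_{f_0}$, a continuous map on $\R/\Z$. After a slight
shrinking of the disks, a renormalization of $f_0$ extends to an analytic
family $g_f$ of polynomial-like mappings over $T$, defined for all $f$ near
$f_0$. We begin with a standard consequence of expansion.

\begin{lem}\label{lem-close}
For every $\varepsilon>0$ there is $s>0$ with the following property. For
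all $f\in\cC(d)$ near $f_0$ and all $\theta$, the part of $R_f(\theta)$
below potential $s$ lies in the disk $B(\gamma_0(\theta),\varepsilon)$.
\end{lem}

\begin{proof}
We may take $\varepsilon$ small. Since $f_0$ is subhyperbolic, there is $N$
such that all components of $f_0^{-N}(B(z,2\varepsilon))$, $z\in J(f_0)$,
have diameter less than $\varepsilon/2$. For $f$ near $f_0$, the same bound
holds for every connected set that $f^N$ maps into $B(z,\varepsilon)$.

Choose $s$ so that the rays of $f_0$ below potential $s$ stay within
$\varepsilon/4$ of their landing points. For $f$ near $f_0$, the segment of
$R_f(\theta)$ with potentials in $[s/d^N,s]$ lies in
$B(\gamma_0(\theta),\varepsilon/2)$. Suppose the assertion holds down to
potential $s/d^{nN}$ for all $\theta$. Then the segment with potentials in
$[s/d^{(n+1)N},s/d^N]$ has diameter less than $\varepsilon/2$. So the
assertion holds down to $s/d^{(n+1)N}$.
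\end{proof}

We call this part of a ray its \emph{tail}.

\begin{lem}\label{lem-rays}
Let $f\in\cC(d)$ be near $f_0$, and let $v\in|T|$.
\begin{enumerate}
\item The impression of every angle in $v$ lies in $\partial K(g_f,v)$.
\item Every $t\in m(v)$ has exactly $\delta(v)$ preimages in $v$. The tails
of their rays make up the full preimage, in the fiber $v$, of their common
image under $g_f$.
\item The landing points of rational rays with angles in $v$ are dense in
$\partial K(g_f,v)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\gamma_0(v)\subset K_{f_0}(v)$. By Lemma~\ref{lem-close}, the tails
and impressions of all angles in $v$ lie in the domain of $g_f$. Since
$m^{\ell_v}(v)=\sigma(v)$, these impressions never leave the domain. They lie
in $J(f)$, so (i) follows. The angle $t$ has at least $\delta(v)$ preimages
in $v$, and $g_f$ has degree $\delta(v)$ there. This gives (ii). By (ii), the
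landing points in (iii), taken over all $v$, form a backward invariant subset
of the Julia set of $g_f$. It meets every fiber, so it is dense.
\end{proof}

By (ii), $f$ itself has degree $\delta(v)$ on the domain in the fiber $v$.
So the critical points of $g_f$ are critical points of $f$, with the same
multiplicities. We call them \emph{inner}.

\subsection{A criterion for renormalizability}

A \emph{critical portrait} is a collection of disjoint, pairwise unlinked
sets $\Theta_j\subset\R/\Z$, each with at least two points and with a single
image under $m$, such that $\sum(\#\Theta_j-1)=d-1$. For each critical class
$A$, fix a subset $\Theta_A\subset A$ of $\delta(A)$ angles with the same
image.

\begin{prop}\label{prop-crit}
Let $f\in\cC(d)$ be near $f_0$. Suppose that the fibers of $K(g_f)$ are
connected and that $f$ realizes every $\Theta_A$. Then
$f\in\cR(\lambda_0)$, and $g_f$ is a renormalization of $f$.
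\end{prop}

\begin{proof}
\emph{Step 1: if $f$ realizes the image of a class $B$, then it realizes
$B$.}
For $v\in|T|$, let $\Theta_v$ consist of the preimages in $v$ of an
irrational angle of $m(v)$. The sets $\Theta_v$ and $\Theta_A$ form a
critical portrait, which cuts the circle into $d$ parts. Each part is a
union of closed arcs that $m$ lays end to end once around the circle. The
end of one arc and the beginning of the next lie in a common member of the
portrait.

Two consecutive points $a,b$ of $B$ lie in a common part $W$. If
$m(a)=m(b)$, they lie in one $\Theta_A$, and their rays land together.
Otherwise the rays of angles $m(a)$ and $m(b)$, with their landing point,
form a curve $C$. It bounds closed sectors $S_1$ and $S_2$, over
$[m(a),m(b)]$ and $[m(b),m(a)]$ respectively. Put $X_i=f^{-1}(S_i)$.

Travel through $W$ from $a$ to $b$ in the positive direction. The rays over
the arcs traveled lie in $X_1$. At a jump within some $\Theta_A$, the two
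rays land together. At a jump within some $\Theta_v$, both rays accumulate
on the connected set $\partial K(g_f,v)$. In that case the gap $m(v)$ lies in
$[m(a),m(b)]$, so $\partial K(g_f,v)\subset X_1$ by
Lemma~\ref{lem-rays}(iii). Hence $R_f(a)$ and $R_f(b)$ lie in one component
of $X_1$. Traveling from $b$ to $a$ gives the same for $X_2$.

Since $X_1\cup X_2=\C$ and $H_1(\C)=0$, the Mayer--Vietoris sequence shows
that the two rays lie in one component of $X_1\cap X_2=f^{-1}(C)$. Such a
component consists of rays with a common landing point.

\emph{Step 2: $f$ realizes every class.}
For $f_0$, a class in $\cE$ lands at a repelling periodic point. By
Lemma~\ref{lem-close}, its rays for $f$ land at nearby fixed points of a
given iterate, hence all at the continuation of that point. By Step~1, $f$
realizes every class that is precritical or contains an edge.

Let $(a,b)$ be a hole of any other class with at least two points. Then
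$x=\gamma_{f_*}(a)$ is on the boundary of no bounded Fatou component of
$f_*$. Take a regulated arc in $K(f_*)$ from $x$ to a point $x'\in J(f_*)$
in the sector over $(a,b)$. Each initial subarc either enters a Fatou
component or lies in $J(f_*)$. In the second case it has a precritical point
in its interior, since $f_*$ is expanding (see \cite{DH1,Po}). So the arc
has interior points $x_n\to x$ in $J(f_*)$ that are precritical or lie on
the boundary of a bounded Fatou component.

The class landing at $x_n$ is realized by $f$. It contains angles with
$a<a_n<b_n<b$ whose rays separate $x$ from $x'$. Every accumulation point of
these angles lands at $x$, so $a_n\to a$ and $b_n\to b$. As $\lambda_f$ is
closed, $f$ realizes $\{a,b\}$.

\emph{Step 3: $K(g_f,v)=K_f(v)$.}
By Lemma~\ref{lem-rays}(iii), $\partial K(g_f,v)\subset K_f(v)$. Conversely,
a point $z\in\partial K_f(v)$ belongs to $J(f)$, hence to the impression of
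some angle $\theta$. If $\theta$ lies in a hole $(a,b)$ of $v$, then
$z=\gamma_f(a)$. So we may take $\theta\in v$, and
$z\in\partial K(g_f,v)$ by Lemma~\ref{lem-rays}(i). Both compact sets are
full, so they are equal.
\end{proof}

\subsection{Critical portraits}

The hypothesis on $\Theta_A$ is easy to keep under perturbation, unless the
orbit of its landing point meets an inner critical point. We remove this
case with the following theorem.

\begin{thm}[{\cite{BFH}, \cite[Theorem~1 and Corollary~5.3]{Ki2}}]
\label{thm-Kiwi}
For each critical portrait $\Theta$ made of strictly preperiodic angles,
there is a unique Misiurewicz polynomial $f_\Theta\in\poly(d)$ that realizes
every member of $\Theta$. If the members of such a portrait $\Theta'$ tend
to those of $\Theta$, then $f_{\Theta'}\to f_\Theta$.
\end{thm}

Kiwi phrases this as follows: the parameter impression of $\Theta$ is
$\{f_\Theta\}$. The last sentence follows because impressions are, by their
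definition, upper semicontinuous in $\Theta$.

\begin{prop}\label{prop-generic}
Arbitrarily near $f_0$ there is a Misiurewicz map $f\in\cR(\lambda_0)$, with
renormalization $g_f$, such that
\begin{enumerate}
\item different fibers of $K(g_f)$ have no critical point in common, and
\item the orbits of the landing points of the critical classes contain no
inner critical point.
\end{enumerate}
\end{prop}

\begin{proof}
Let $c$ be a critical point of $f_0$ in $K_{f_0}(v)$. By
Lemma~\ref{lem-rays}(iii), some angle in $v$ lands at $c$. Let $t$ be its
image, and let $\Theta_{v,c}$ be the set of all preimages of $t$ that land
at $c$. Its cardinality is the local degree at $c$, and
$\Theta_{v,c}\subset v$ by Lemma~\ref{lem-rays}(ii).

Choose a strictly preperiodic $t'\in m(v)$ close to $t$. We take its
eventual period larger than the periods of all angles in $\cE$, and
different for different pairs $(v,c)$. Let $\Theta'_{v,c}$ consist of the
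preimages of $t'$ next to $\Theta_{v,c}$. This is a small rotation of
$\Theta_{v,c}$. It lies in $v$, by Lemma~\ref{lem-rays}(ii) and because $v$
is closed, and it meets no edge. For fixed $v$ the sets $\Theta_{v,c}$ land
at different points, so their rotations are unlinked. Hence the sets
$\Theta'_{v,c}$ and $\Theta_A$ form a critical portrait $\Theta'$.

The sets $\Theta_{v,c}$ and $\Theta_A$ are also pairwise disjoint. Indeed,
if two of them met, they would have the same image and the same landing
point. Then one of them, some $\Theta_{v,c}$, would contain the other, and
the corresponding members of $\Theta'$ would be linked. Being disjoint
limits of unlinked sets, they form a critical portrait $\Theta$, and
$f_0=f_\Theta$.

By Theorem~\ref{thm-Kiwi}, $f=f_{\Theta'}$ is close to $f_0$. Rays with a
common landing point have the same eventual period. So the sets
$\Theta'_{v,c}$ land at distinct critical points, and these avoid the orbits
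in (ii). The points lie in $K(g_f,v)$ by Lemma~\ref{lem-rays}(i). Their
multiplicities add up to at least $\delta(v)-1$ in the fiber $v$, so they
are all the inner critical points. This proves (i) and (ii), and
Proposition~\ref{prop-crit} applies.
\end{proof}

\section{Misiurewicz bifurcation}\label{sec-mis}

We now construct a family to which Theorem~\ref{thm-phase} applies. A
\emph{return map} of $g_f$ to a periodic $v\in|T|$ is an iterate of $g_f$
that sends the fiber $v$ to itself. It is a restriction of an iterate of
$f$.

\begin{thm}\label{thm-family}
Suppose that $\lambda_0$ has a non-trivial Fatou critical relation. Every
neighborhood of a Misiurewicz map $f_0\in\cR(\lambda_0)$ contains a
holomorphic family $(\tilde f_\mu)_{\mu\in\Delta}$ with the following
properties.
\begin{enumerate}
\item Conditions {\rm(P1)--(P3)} hold for a return map $G_\mu$ of
$g_{\tilde f_\mu}$, the corresponding iterate $F_\mu$ of $\tilde f_\mu$, and
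the image $y_\mu$ of a critical point under a fixed iterate of
$g_{\tilde f_\mu}$.
\item For $\mu\in\cZ\cup\{0\}$, the map $\tilde f_\mu$ lies in
$\cR(\lambda_0)$ and has renormalization $g_{\tilde f_\mu}$.
\end{enumerate}
\end{thm}

\subsection{Moving a critical orbit}

The following lemma is well known.

\begin{lem}\label{lem-shoot}
Let $(G_t)_{t\in\Delta}$ be an analytic family of polynomial-like mappings
with a repelling periodic point $q(t)$. Let $x(t)$ and $y(t)$ be
holomorphic, with $x(0)=q(0)$ and $x\not\equiv q$. Suppose that
$y(0)\in K(G_0)$ lies on no critical orbit. Then there are arbitrarily small
$t$ for which an iterate of $G_t$ sends $x(t)$ to $y(t)$.
\end{lem}

\begin{proof}
Let $\rho(t)$ be the multiplier of $q(t)$. Let $\kappa_t$ be a linearizing
coordinate, mapping a neighborhood of $q(t)$ onto a fixed round disk. This
neighborhood contains an iterated preimage of $y(0)$, which continues
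holomorphically to a preimage $z(t)$ of $y(t)$. The function
$\kappa_t(x(t))$ has an isolated zero at $0$. By Rouch\'e's theorem, the
equation $\rho(t)^k\kappa_t(x(t))=\kappa_t(z(t))$ has a solution in any given
small disk about $0$ once $k$ is large. For such $t$, the orbit of $x(t)$
passes through $z(t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-family}}

We may assume that $f_0$ has the properties in
Proposition~\ref{prop-generic}. We mark the critical points
$c_1,\dots,c_{d-1}$ with multiplicity; the marked polynomials form a copy of
$\C^{d-1}$. By the critical relation, we can number them so that $c_1$ and
$c_2$ are inner, $c_1$ lies in a periodic fiber $v$, and the orbit of $c_2$
under $g_{f_0}$ reaches that fiber.

We use the fact that a compact algebraic subset of $\C^{d-1}$ is finite.
Among the maps for which $c_2,\dots,c_{d-1}$ satisfy given preperiodicity
relations, there are therefore only finitely many for which
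\begin{itemize}
\item[(F1)] $c_1$ also satisfies a given preperiodicity relation, or
\item[(F2)] a given iterate has a multiple fixed point.
\end{itemize}
Indeed, all critical orbits of such maps are bounded. In case (F2), this is
because the parabolic cycle must attract $c_1$.

\emph{Step 1: equations for the critical relations.}
Let $\cO$ be the union of the $f_0$-orbits of the landing points of the
critical classes. We define holomorphic functions $h_2,\dots,h_{d-1}$ that
vanish at $f_0$. If $c_i\notin\cO$, put
\begin{equation}\label{eq-h}
 h_i(f)=f^{r_i}(c_i)-q_i(f),
\end{equation}
where $q_i(f)$ is the continuation of a periodic point $f_0^{r_i}(c_i)$. For
$i=2$ we take this point on the $g_{f_0}$-orbit of $c_2$, in the fiber $v$.
At each critical point in $\cO$, choose one of its marks $c_j$ as a
representative, and put $h_i=c_i-c_j$ for the other marks there. For the
representative put $h_j=f^r(c_j)-c_k$, where $c_k=f_0^r(c_j)$ represents the
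next critical point on its orbit. If there is none, use \eqref{eq-h}.

Let $S=\{h_3=\dots=h_{d-1}=0\}$, in a small neighborhood of $f_0$. On $S$ the
points $c_3,\dots,c_{d-1}$ land on repelling cycles, and the inner ones stay
in $K(g_f)$. Moreover, $\cO$ has a continuation that respects the dynamics
and the local degrees. So the continuation of $z\in\cO$ is the only
preimage near $z$ of the continuation of $f_0(z)$. Now let
$f\in S\cap\cC(d)$. By Lemma~\ref{lem-close} and backward induction from the
cycles, the rays that land at $z$ for $f_0$ land at its continuation for
$f$. Thus $f$ realizes every $\Theta_A$, and Proposition~\ref{prop-crit}
gives:
\begin{equation}\label{eq-star}
 \text{if $f\in S$ and $c_1,c_2\in K(g_f)$, then $f\in\cR(\lambda_0)$ with
 renormalization $g_f$.}
\end{equation}

\emph{Step 2: a simple parabolic point.}
Take a non-constant holomorphic disk $t\mapsto f_t$ through $f_0$ in
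$S\cap\{h_2=0\}$. Let $G_t$ be the first return map of $g_{f_t}$ to $v$.
Shrink the disk so that all fixed points of all $G_t$ are repelling. We claim
that $G_t^n$ has a multiple fixed point for some $t$ and some prime $n$.

Suppose not. Then the periodic points of prime period move holomorphically
over the disk without collisions. At $t=0$ they are dense in $J(G_0)$. By the
$\lambda$-lemma \cite{MSS}, the motion extends to continuous injections
$\iota_t$ of $J(G_0)$ with $\iota_t\circ G_0=G_t\circ\iota_t$. Let $k$ be the
local degree of $G_0$ at $c=c_1(f_0)$. Then $G_0$ is $k$-to-one on $J(G_0)$
near $c$, so $G_t$ has local degree at least $k$ at $\iota_t(c)$. For small
$t$ this point is therefore the only critical point of $G_t$ near $c$, and it
equals $c_1(f_t)$. So $c_1$ stays preperiodic, contrary to (F1).

We obtain a map $\hat f$ in the disk whose first return map has a point $p$
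of exact period $n$ and multiplier $1$. Each cycle of petals attracts an
inner critical point, and only $c_1$ is available. Hence $p$ has a single
attracting petal, and $c_1$ is attracted to its cycle. For $f$ near $\hat f$,
let $G_f$ now denote the $n$-th return map of $g_f$ to $v$. Then $p$ is a
simple parabolic fixed point of $G_{\hat f}$.

\emph{Step 3: placing the second critical point.}
For $f$ near $\hat f$, let $h_1(f)$ be the square of the difference of the
two fixed points of $G_f$ near $p$. By (F2), $\hat f$ is isolated in
$S\cap\{h_1=h_2=0\}$. So $X=S\cap\{h_1=0\}$ has dimension one near $\hat f$,
and it contains a holomorphic disk through $\hat f$ on which
$h_2\not\equiv0$.

Take petals at $p$ compactly contained in the domain of $G_{\hat f}$. The set
$J(G_{\hat f})$ accumulates at $p$, so the repelling petal contains a
repelling periodic point $\Psi(w)$ of $G_{\hat f}$, with $w\in\LL$. Choose
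$y$ in the attracting petal, on no critical orbit, with
$\im\Phi(y)<\im w$. By Theorem~\ref{thm-Lavaurs}(i), these properties of $y$
and of the continued periodic point persist on $X$ near $\hat f$. So does the
attraction of $c_1$ to the parabolic cycle.

Apply Lemma~\ref{lem-shoot} on the disk, with $x=f^{r_2}(c_2)$, $q=q_2$ and
the constant target $y$. We obtain $\tilde f\in X$, close to $\hat f$, such
that an iterate of $g_{\tilde f}$ sends $c_2$ to $y$.

\emph{Step 4: the family.}
The set $S$ has dimension at least two at $\tilde f$, while $X$ has dimension
one. So $S$ contains a holomorphic disk $(\tilde f_\mu)$ with
$\tilde f_0=\tilde f$ and $h_1\ne0$ for $\mu\ne0$. Put
$G_\mu=G_{\tilde f_\mu}$, and let $y_\mu$ be the iterate of $c_2$ with
$y_0=y$. Conditions (P2) and (P3) hold by construction.

Every critical point of $\tilde f$ lands on a repelling cycle or lies in a
parabolic basin, and the inner ones lie in $K(g_{\tilde f})$. So $F_0$ has no
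superattracting fixed point, and $J(G_0)$ is connected and locally connected
\cite{DH1,TY}. If $\deg G_0=\deg F_0$, the gap $v$ would be completely
invariant under an iterate of $m$, and so would be the whole circle. This
proves (P1).

Finally, \eqref{eq-star} applies to $\tilde f$. For $\mu\in\cZ$, the point
$c_2$ lands on a repelling cycle of $g_{\tilde f_\mu}$. The attracting fixed
point of $G_\mu$ attracts an inner critical point, which can only be $c_1$.
So \eqref{eq-star} applies to $\tilde f_\mu$ as well. \qed

\subsection{Existence of Misiurewicz maps}

We quote one result on tuning \cite[Theorem~5.2]{IK}. If
$\cR(\lambda_0)\ne\emptyset$, then there is a proper algebraic subset
$Y\subset\poly(T)$ such that every post-critically finite
$P\in\cC(T)\setminus Y$ equals $\chi(f)$ for a post-critically finite
$f\in\cR(\lambda_0)$.

\begin{lem}\label{lem-exists}
If $\cR(\lambda_0)$ is nonempty, then it contains a Misiurewicz map.
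\end{lem}

\begin{proof}
If $P$ above is Misiurewicz, then so is $f$, because a periodic bounded
Fatou component of $f$ would lie in $K_f(L)$ for a periodic gap $L$. So it
suffices to find a Misiurewicz map outside $Y$.

Mark the critical points $c_1,\dots,c_D$, where $D=\dim\poly(T)$. For
$j=D,\dots,0$ we construct an irreducible algebraic set $S_j\not\subset Y$ of
dimension $j$ that contains a Misiurewicz map, and on which
$c_{j+1},\dots,c_D$ satisfy fixed preperiodicity relations. The point $S_0$
is then the required map. For $S_D$ take the whole space; the collection of
monic Chebyshev polynomials of degrees $\delta(v)$ is Misiurewicz.

Given $S_j$ with $j\ge1$, take a non-constant holomorphic disk in it through
a Misiurewicz map, on which $c_1,\dots,c_{j-1}$ keep their relations. Since
$\cC(T)$ is compact, $c_j$ does not keep its relation. Lemma~\ref{lem-shoot}
gives Misiurewicz maps in this disk for which $c_j$ has arbitrarily large
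eventual period. Each lies on an irreducible hypersurface of $S_j$ along
which that relation holds, and different periods give different
hypersurfaces. Only finitely many of them lie in $Y$. Let $S_{j-1}$ be one of
the others.
\end{proof}

\section{Discontinuity}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{lem-exists}, $\cR(\lambda_0)$ contains Misiurewicz maps. In a
given neighborhood of one of them, take the family $(\tilde f_\mu)$ of
Theorem~\ref{thm-family}. For $\mu\in\cZ$, put $P_\mu=\chi(\tilde f_\mu)$,
and let $\psi_\mu$ be a hybrid conjugacy from $g_{\tilde f_\mu}$ to $P_\mu$.
It conjugates $G_\mu$ to the corresponding return map $Q_\mu$ of $P_\mu$,
which is a monic centered polynomial. The point $\psi_\mu(y_\mu)$ is the
image of a critical point of $P_\mu$ under a fixed iterate.

If $\chi$ were continuous at $\tilde f_0\in\cR(\lambda_0)$, then $P_\mu$ would
converge as $\mu\to0$ in $\cZ$. The pairs $(Q_\mu,\psi_\mu(y_\mu))$ would
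then have only finitely many accumulation points, contrary to
Theorem~\ref{thm-phase}. Hence $\chi$ is discontinuous at $\tilde f_0$.
\end{proof}

The same argument shows that $\chi$ has infinitely many limit values at
$\tilde f_0$, already along the one-parameter family $(\tilde f_\mu)$.

\end{document}
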